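\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title{One Source of Noise Suffices: Coexistence and Exclusion in Lotka--Volterra Models with Any Number of Species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dissipative $n$-species Lotka--Volterra systems whose growth rates are driven by any number of Brownian motions, possibly just one. Suppose that the principal minors of the interaction matrix are nonzero, that every species responds to the noise, and that no two species respond identically. We prove that each set of species then has at most one stationary distribution, however many attractors the deterministic system has. We derive invasion criteria for coexistence and exclusion in every dimension, a necessary and sufficient condition for coexistence under symmetric competition, and a classification of three competing species, all for noise of arbitrary rank. The proofs rest on a semigroup of translations that maps trajectories of the associated control system to limits of trajectories.
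\end{abstract}

\section{Introduction}\label{sec:int}
Species that share a habitat also share its weather. A community may contain hundreds of species, while its environment is often described by a few variables such as temperature and rainfall. Without fluctuations, the basic model of such a community is
\begin{equation}\label{e1.1}
\dot x_i=x_i\Big(b_i-\sum_{j=1}^n a_{ij}x_j\Big),\qquad i=1,\dots,n.
\end{equation}
It is called \emph{competitive} if $a_{ij}\ge0$ and $a_{ii}>0$ for all $i,j$. For two competitors, the outcome can be read from the growth rate of each species when it is rare. This fails for three competitors. There can be several limit cycles \cite{HSo}, and a stable coexistence equilibrium can be present together with a stable equilibrium on the boundary.

Letting the growth rates fluctuate leads to
\begin{equation}\label{e1.2}
dX_i(t)=X_i(t)\Big(b_i-\sum_{j=1}^n a_{ij}X_j(t)\Big)dt+X_i(t)\,\sigma_i\cdot dB(t),\qquad i=1,\dots,n.
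\end{equation}
Here $B$ is a standard Brownian motion in $\R^m$, and $\sigma_i\in\R^m$ is the response of species $i$ to the $m$ environmental factors. We write $A=(a_{ij})$, and $\sigma$ for the $n\times m$ matrix with rows $\sigma_i$.

Nguyen and Yin \cite{NY} classified two competitors under nondegenerate noise, in a model that also has noise in the interaction coefficients. They pointed to higher dimensions and to degenerate noise as the next problems. The first was taken up by Hening and Nguyen \cite{HN}, building on \cite{SBA}. For \eqref{e1.2}, their work gives the following picture.

\begin{prop}[\cite{HN}]\label{prop1.1}
Suppose that \eqref{e1.2} is competitive and that $\sigma\sigma^\top$ is positive definite.
\begin{itemize}
\item[{\rm(i)}] Each set of species has at most one stationary distribution.
\item[{\rm(ii)}] If some positively weighted sum of the invasion rates is positive at every ergodic measure on the boundary, then the law of every positive solution converges in total variation to a stationary distribution in the interior.
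\item[{\rm(iii)}] If a proper subcommunity satisfies the condition in {\rm(ii)} and all other species have negative invasion rates at its stationary distribution, then there is no stationary distribution in the interior.
\end{itemize}
\end{prop}

Hening, Nguyen and Schreiber \cite{HNS} went on to classify three species, and Ramirez Osorio \cite{RO} recently treated Volterra--Lyapunov stable matrices in all dimensions. All these results assume nondegenerate noise. This forces $m\ge n$, that is, at least as many independent environmental factors as species.

Much less is known when $m<n$. Bena\"{\i}m's general theory \cite{Ben} gives uniqueness of the stationary distribution once one has found a point that is accessible from every positive state and satisfies H\"ormander's condition. Such a point has been found for two species by planar arguments \cite{Rud,DNY}. It has also been found for food chains \cite{BBN}, whose deterministic flow has a globally attracting equilibrium. Neither method applies to a general matrix $A$. Moreover, uniqueness can fail: when all species have the same growth rate and the same response to one Brownian motion, there can be infinitely many ergodic measures \cite{CDJNZ}.

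This paper shows that the rank of the noise is not the obstacle. If the principal minors of $A$ are nonzero, then all three assertions of Proposition \ref{prop1.1} hold as soon as
\begin{center}
\emph{the vectors $0,\sigma_1,\dots,\sigma_n$ are pairwise distinct.}
\end{center}
This condition holds for almost every $\sigma$, even when $m=1$. We need no stability property of $A$ and no knowledge of the attractors of \eqref{e1.1}. The noise may be arbitrarily weak, and the interactions need not be competitive. In (iii) we also remove the condition on the subcommunity. To our knowledge, this is the first uniqueness theorem for \eqref{e1.2} with degenerate noise that covers general interaction networks.

The result does not come from controllability, which may fail (Example \ref{ex3}). The mechanism is as follows. A rapid periodic oscillation $\theta$ of the environment multiplies the average density of species $j$ by $\int_0^1e^{s_j\theta(t)}dt$, where $s_j$ is its response. Since the growth rates are affine in the densities, this factor can be cancelled by rescaling the densities. In logarithmic coordinates, certain translates of a controlled trajectory are therefore limits of controlled trajectories. Distinct responses produce an open set of such translations. We deduce that the support of an ergodic measure is mapped into itself by small translations of this kind, and that any two such supports must meet. Averaging of fast controls is a classical tool (see \cite{BP} and its references). The new point is the translation property and its effect on supports.

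Section \ref{sec:mai} contains the statements and some examples. Uniqueness and coexistence are proved in Section \ref{sec:coe}. Exclusion and the classification results are proved in Section \ref{sec:com}. Section \ref{sec:tel} extends uniqueness to telegraph and colored noise, and Section \ref{sec:dis} describes what remains open.

\section{Main Results}\label{sec:mai}
Let $\R^n_+=[0,\infty)^n$ and $\R^{n,\circ}_+=(0,\infty)^n$. A \emph{community} is a set $I\subset\{1,\dots,n\}$, and its \emph{face} is $\{x\in\R^n_+: x_i>0\iff i\in I\}$. We write $x_I$, $\sigma_I$ and $A_{IJ}$ for subvectors and submatrices. Exponentials and logarithms of vectors are taken componentwise. The following assumption is in force in Sections \ref{sec:mai}--\ref{sec:com}.

\begin{asp}\label{asp}
\begin{itemize}
\item[{\rm(a)}] There are $c\in\R^{n,\circ}_+$ and $\gamma>0$ such that $\sum_{i,j}c_ia_{ij}x_ix_j\ge\gamma|x|^2$ for $x\in\R^n_+$.
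\item[{\rm(b)}] All principal minors of $A$ are nonzero.
\item[{\rm(c)}] The vectors $0,\sigma_1,\dots,\sigma_n\in\R^m$ are pairwise distinct.
\end{itemize}
\end{asp}

Part (a) is a dissipativity condition that holds for every competitive system. Part (b) is generic, and part (c) holds in particular for nondegenerate noise. All three parts pass to the subsystem obtained by keeping only the species of a community.

Put $r_i=b_i-|\sigma_i|^2/2$. For a positive solution, $Y=\ln X$ satisfies
\begin{equation}\label{e2.1}
dY(t)=F(Y(t))\,dt+\sigma\,dB(t),\qquad F(y)=r-Ae^y.
\end{equation}
For a probability measure $\pi$ on $\R^n_+$ with finite mean, let $\lambda(\pi)=r-A\int x\,\pi(dx)$. With the occupation measures $\Pi_t=\frac1t\int_0^t\delta_{X(u)}du$, equation \eqref{e2.1} becomes
\begin{equation}\label{e2.2}
\frac{Y(t)}t=\frac{Y(0)}t+\lambda(\Pi_t)+\frac{\sigma B(t)}t .
\end{equation}
For a community $I$, let $x^I\in\R^n$ be equal to $A_{II}^{-1}r_I$ on $I$ and to zero off $I$. Define
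$$\lambda(I)=r-Ax^I.$$
Then $\lambda_i(I)=0$ for $i\in I$. For $j\notin I$, the number $\lambda_j(I)$ is the \emph{invasion rate} of species $j$.

We first collect some standard facts that do not involve the rank of $\sigma$. The generator of \eqref{e1.2} is denoted by $\LL$, and $C$ denotes constants that may change from line to line.

\begin{prop}\label{prop2.1}
\begin{itemize}
\item[{\rm(i)}] Equation \eqref{e1.2} defines a Feller process on $\R^n_+$ that leaves every face invariant. For each $p\ge1$, $\sup_t\E_x|X(t)|^p$ is locally bounded in $x$, and every invariant probability measure has a finite $p$th moment.
\item[{\rm(ii)}] Let $X(0)\in\R^{n,\circ}_+$. Almost surely, $(\Pi_t)_{t\ge1}$ is tight, and whenever $\Pi_{t_k}\to\pi$ weakly with $t_k\to\infty$, the measure $\pi$ is invariant and $\lambda(\Pi_{t_k})\to\lambda(\pi)\le0$ componentwise.
\item[{\rm(iii)}] An invariant probability measure on the face of $I$ has mean $x^I$.
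\item[{\rm(iv)}] There is $C_0$ with the following property. For all $\eps,H>0$ there is $R$ such that, if $|X(0)|\le H$, then with probability at least $1-\eps$,
$$\int_l^k|X(t)|dt\le C_0(k-l)+\eps k+R\quad\text{for all integers }0\le l\le k.$$
\end{itemize}
\end{prop}

\begin{proof}
Let $V(x)=1+c\cdot x$. Assumption \ref{asp}(a) gives $\LL V^p\le C_p-\gamma_pV^{p+1}$ with $\gamma_p>0$, and (i) follows in the usual way; see \cite{Ben,BBN}. By It\^o's formula, for $u\le t$,
\begin{equation}\label{e2.3}
V(X(t))+\gamma_1\int_u^tV^2(X)\le V(X(u))+C_1(t-u)+M(t)-M(u).
\end{equation}
Here $M$ is a martingale with $\E M^2(t)\le Ct$, uniformly for bounded $X(0)$. Hence, almost surely, $M(t)/t\to0$, $\limsup_t\Pi_t(V^2)<\infty$, and $V(X(t))=O(t)$. The second property gives tightness and convergence of the means. The third, together with \eqref{e2.2}, gives $\lambda(\pi)\le0$. Limit points of the occupation measures of a Feller process are almost surely invariant \cite{Ben}. This proves (ii).

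For (iii), start from the invariant measure $\pi$ and let $i\in I$. Then $Y_i(t)/t\to0$ in probability. By Birkhoff's theorem it also converges to a random variable with mean $\lambda_i(\pi)$. So $\lambda_i(\pi)=0$ for $i\in I$, and these equations determine the mean.

Finally, the probability that $V(X(k))+|M(k)|>\eps k+R$ for some integer $k$ tends to $0$ as $R\to\infty$. This follows from Chebyshev's inequality for $V$ and Doob's inequality on dyadic intervals for $M$. Now (iv) follows from \eqref{e2.3}.
\end{proof}

\begin{deff}
The species \emph{coexist} if for all $x\in\R^{n,\circ}_+$ and $\eps>0$ there is $H>1$ such that
$$\liminf_{t\to\infty}\PP_x\{H^{-1}\le X_i(t)\le H\text{ for all }i\}\ge1-\eps.$$
A community is \emph{stationary} if its face carries an invariant probability measure. The empty community is stationary, with measure $\delta_0$. A \emph{sink} is a proper stationary community $I$ with $\lambda_j(I)<0$ for all $j\notin I$.
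\end{deff}

Our main theorem is the following.

\begin{thm}\label{thm2.1}
\begin{itemize}
\item[{\rm(i)}] The face of each community $I$ carries at most one invariant probability measure, denoted by $\mu_I$. Every invariant probability measure is a convex combination of these at most $2^n$ measures.
\item[{\rm(ii)}] If there is an invariant probability measure $\mu^*$ on $\R^{n,\circ}_+$, then for every $x\in\R^{n,\circ}_+$ in its support,
\begin{equation}\label{e2.4}
\|\PP_x\{X(t)\in\cdot\}-\mu^*\|_{\TV}\to0\qquad\text{and}\qquad \Pi_t\to\mu^*\text{ weakly, a.s.}
\end{equation}
\item[{\rm(iii)}] The species coexist if and only if $\mu^*$ exists and \eqref{e2.4} holds for every $x\in\R^{n,\circ}_+$.
\end{itemize}
\end{thm}

The next two theorems are the invasion criteria. For a sink $I$, let $\Omega_I$ be the event that $\Pi_t\to\mu_I$ weakly. By \eqref{e2.2} and Proposition \ref{prop2.1}, almost surely on $\Omega_I$,
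$$\lim_{t\to\infty}\frac{\ln X_j(t)}t=\lambda_j(I)\qquad\text{for all }j.$$
In particular, the species outside $I$ die out exponentially fast on this event.

\begin{thm}\label{thm2.2}
Suppose that some $p\in\R^{n,\circ}_+$ satisfies $p\cdot\lambda(I)>0$ for every proper stationary community $I$. Then the species coexist, and \eqref{e2.4} holds for every $x\in\R^{n,\circ}_+$.
\end{thm}

\begin{thm}\label{thm2.3}
Suppose that there is at least one sink.
\begin{itemize}
\item[{\rm(i)}] There is no invariant probability measure on $\R^{n,\circ}_+$. For each sink $I$, $\PP_x(\Omega_I)>0$ on a nonempty open set of $x\in\R^{n,\circ}_+$.
\item[{\rm(ii)}] If some $p\in\R^{n,\circ}_+$ satisfies $p\cdot\lambda(I)>0$ for every proper stationary community $I$ that is not a sink, then
$$\sum_{I\text{ a sink}}\PP_x(\Omega_I)=1\qquad\text{for every }x\in\R^{n,\circ}_+.$$
\end{itemize}
\end{thm}

For two important classes, these criteria give explicit and complete answers. We call the system \emph{noncritical} if $\lambda_j(I)\neq0$ whenever $I$ is stationary and $j\notin I$. The first class is MacArthur's symmetric competition \cite{Mac}, with any number of species.

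\begin{thm}\label{thm2.4}
Let the system be competitive and noncritical, with $A=A^\top$. The following are equivalent:
\begin{itemize}
\item[{\rm(i)}] the species coexist;
\item[{\rm(ii)}] there is an invariant probability measure on $\R^{n,\circ}_+$;
\item[{\rm(iii)}] $A$ is positive definite and $A^{-1}r\in\R^{n,\circ}_+$.
\end{itemize}
\end{thm}

The second class consists of three competitors. Write $\lambda_j(i)=\lambda_j(\{i\})$. We call the system \emph{cyclic} if, after relabeling, $\lambda_{i+1}(i)>0>\lambda_{i-1}(i)$ for all $i$ modulo $3$. In that case put
$$\Delta=\prod_i\lambda_{i+1}(i)-\prod_i|\lambda_{i-1}(i)|.$$
The criteria below are those found in \cite{HNS} for noise of rank three.

\begin{thm}\label{thm2.5}
Let $n=3$, and let the system be competitive and noncritical with all $r_i>0$. The proper stationary communities are $\emptyset$, the singletons, and the pairs $\{i,j\}$ with $\lambda_i(j)>0$ and $\lambda_j(i)>0$. For every $x\in\R^{3,\circ}_+$, the following hold.
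\begin{itemize}
\item[{\rm(i)}] If the system is not cyclic and has no sink, or is cyclic with $\Delta>0$, then the species coexist and \eqref{e2.4} holds.
\item[{\rm(ii)}] If there is a sink, then $\sum_{I\text{ a sink}}\PP_x(\Omega_I)=1$.
\item[{\rm(iii)}] If the system is cyclic with $\Delta<0$, then almost surely every limit point of $\Pi_t$ is a convex combination of $\mu_{\{1\}},\mu_{\{2\}},\mu_{\{3\}}$, and $\limsup_{t\to\infty}t^{-1}\ln\min_iX_i(t)<0$.
\end{itemize}
\end{thm}

In the following examples $m=1$.

\begin{example}\label{ex1}
Neither (b) nor (c) can be dropped from Theorem \ref{thm2.1}. First let $n=3$ and $r_i=\sigma_i=1$, and let $A$ be the circulant matrix with first row $(1,\frac32,\frac12)$. Only (c) fails. The total $\rho=X_1+X_2+X_3$ is a positive recurrent logistic diffusion, and $X_1X_2X_3/\rho^3$ is constant in time. Each positive level set of this function carries an invariant probability measure; compare \cite{CDJNZ}.

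Next let $n=2$ and $r=\sigma=(1,2)^\top$, and let $A$ have rows $(1,1)$ and $(2,2)$. Only (b) fails. Now $X_2/X_1^2$ is constant in time, and again each level set carries an invariant probability measure.
\end{example}

\begin{example}\label{ex2}
An arbitrarily weak scalar noise can destroy stable coexistence. Let
$$A=\begin{pmatrix}2&8&0\\0.15&0.05&0.3\\3&5&2\end{pmatrix},\qquad r=\begin{pmatrix}10\\0.5\\10\end{pmatrix},\qquad\sigma=\eps\begin{pmatrix}1\\2\\3\end{pmatrix}.$$
For $\eps=0$, the equilibrium $(1,1,1)$ has characteristic polynomial $z^3+4.05z^2+1.5z+2$, so it is asymptotically stable. However,
$$\lambda(\{1\})=(0,-0.25,-5),\qquad\lambda(\{2\})=(-70,0,-40),\qquad\lambda(\{3\})=(10,-1,0).$$
By Theorem \ref{thm2.5}, for every $\eps>0$ and every positive initial state, almost surely either species 1 or species 2 excludes both of its competitors.
\end{example}

\begin{example}\label{ex3}
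Under nondegenerate noise, each of two bistable competitors wins with positive probability from every positive state \cite{NY,HN}. This does not carry over. Let $n=2$, $r=(1,3)^\top$ and $\sigma=(1,2)^\top$, and let $A$ have rows $(1,2)$ and $(4,3)$. Both singletons are sinks, since $\lambda_2(1)=\lambda_1(2)=-1$. But
$$d(2Y_1-Y_2)=(2X_1-1-X_2)\,dt,$$
and the right-hand side is negative when $X_1^2<X_2$. This region is therefore never left. By Theorem \ref{thm2.3}, species 2 wins almost surely from every point of it.
\end{example}

\section{Coexistence}\label{sec:coe}
This section proves Theorems \ref{thm2.1} and \ref{thm2.2}. We work with $Y$ on $\R^n$ and denote its transition kernel by $P_t$. Everything proved here applies to each subsystem as well. By Assumption \ref{asp}(c), we can fix $v\in\R^m$ such that the entries of
$$s=\sigma v\in\R^n$$
are nonzero and pairwise distinct.

For a continuous $w:[0,\infty)\to\R^m$ with $w(0)=0$, let $\Phi_t(y,w)$ be the solution of
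$$y(t)=y+\int_0^tF(y(\tau))d\tau+\sigma w(t).$$
This solution is global. Indeed, on a time interval starting at $t_0$ on which $w$ varies little, $u=\exp(y(t)-\sigma(w(t)-w(t_0)))$ solves a Lotka--Volterra equation whose matrix is close to $A$. Then $c\cdot u$ stays bounded by Assumption \ref{asp}(a), and so does $F(y(t))$. By Gronwall's inequality, $\Phi$ is continuous in $(y,w)$ for locally uniform convergence. Also $Y(t)=\Phi_t(Y(0),B)$.

Let $\A(y)$ be the closure of $\{\Phi_t(y,w):t>0,\ w\text{ as above}\}$. Wiener measure has full support, so an open set $O$ meets $\A(y)$ if and only if $P_t(y,O)>0$ for some $t>0$. In that case $P_t(y',O)>0$ for all $y'$ near $y$. Consequently, if $S$ is the support of an invariant probability measure, then
\begin{equation}\label{e3.1}
\A(y)\subset S\qquad\text{for all }y\in S.
\end{equation}

\begin{lem}\label{lm3.1}
For $t>0$, $P_t(y,\cdot)$ has a density $p_t(y,y')$ that is smooth in $(t,y,y')$. For every ball $Q$ there is $C_Q$ such that
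\begin{equation}\label{e3.2}
\|P_t(y,\cdot)-P_t(y',\cdot)\|_{\TV}\le C_Q|y-y'|\qquad\text{for }y,y'\in Q,\ t\ge1.
\end{equation}
\end{lem}

\begin{proof}
The constant vector field $s$ is a linear combination of the columns of $\sigma$. Its $k$-fold Lie bracket with $F$ is
$$(\operatorname{ad}s)^kF(y)=-A\,\big(s_1^ke^{y_1},\dots,s_n^ke^{y_n}\big)^\top .$$
Both $A$ and the Vandermonde matrix $(s_j^k)_{1\le j,k\le n}$ are invertible, so these brackets span $\R^n$ at every point. Thus the parabolic H\"ormander condition holds everywhere. It implies that the backward Kolmogorov operator is hypoelliptic \cite{Hor} and that there is a smooth transition density \cite{IK}.

Bounded solutions of the backward equation on $(0,2)\times\R^n$ form a Banach space under the supremum norm, and all of them are smooth. By the closed graph theorem, $\sup_Q|\nabla P_1f|\le C_Q\|f\|_\infty$ for bounded continuous $f$. This proves \eqref{e3.2} for $t=1$. The left-hand side of \eqref{e3.2} is nonincreasing in $t$.
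\end{proof}

We now introduce the translations. Let $\Theta$ be the set of smooth $1$-periodic functions $\theta:\R\to\R$ that vanish near $0$. Put
$$\kappa_j(\theta)=-\ln\int_0^1e^{s_j\theta(t)}dt,\qquad \K=\{\kappa(\theta):\theta\in\Theta\}\subset\R^n.$$

\begin{lem}\label{lm3.2}
For all $y\in\R^n$ and $\kappa\in\K$, we have $\A(y)+\kappa\subset\A(y+\kappa)$.
\end{lem}

\begin{proof}
Let $\kappa=\kappa(\theta)$. Fix $T>0$ and $w$, and write $y(t)=\Phi_t(y,w)$. For an integer $N$, put $\theta_N(t)=\theta(Nt/T)$ and
$$z_N(t)=\Phi_t(y+\kappa,w+v\theta_N)-s\theta_N(t).$$
Then
\begin{equation}\label{e3.3}
z_N(t)=y+\kappa+\int_0^tF\big(z_N(\tau)+s\theta_N(\tau)\big)d\tau+\sigma w(t).
\end{equation}
For each $j$, the periodic function $e^{\kappa_j+s_j\theta}$ has mean one. Since $F$ is an affine function of $e^y$ and $y(\cdot)$ is continuous,
$$\int_0^tF\big(y(\tau)+\kappa+s\theta_N(\tau)\big)d\tau\longrightarrow\int_0^tF(y(\tau))d\tau$$
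uniformly on $[0,T]$ as $N\to\infty$. So $y(\cdot)+\kappa$ satisfies \eqref{e3.3} up to an error that tends uniformly to zero. The functions $\theta_N$ are uniformly bounded and $F$ is locally Lipschitz. Gronwall's inequality, applied up to the first time that $|z_N-y(\cdot)-\kappa|=1$, shows that $z_N\to y(\cdot)+\kappa$ uniformly on $[0,T]$. Since $\theta_N(T)=0$,
$$\Phi_T(y+\kappa,w+v\theta_N)\to\Phi_T(y,w)+\kappa.$$
The lemma follows by taking closures.
\end{proof}

\begin{lem}\label{lm3.3}
Every neighborhood of $0$ contains an interior point of $\K$.
\end{lem}

\begin{proof}
Let $\mathcal M=\{e^{-\kappa}:\kappa\in\K\}$. This set is convex. Indeed, given $\theta,\theta'\in\Theta$ and $\alpha\in(0,1)$, run through $\theta$ on $[0,\alpha]$ and through $\theta'$ on $[\alpha,1]$. The result is in $\Theta$ and produces the corresponding convex combination.

Approximating a constant $a$ by elements of $\Theta$ shows that the closure of $\mathcal M$ contains $(e^{s_1a},\dots,e^{s_na})$ for every real $a$. The functions $1,e^{s_1a},\dots,e^{s_na}$ of $a$ are linearly independent, so $\mathcal M$ lies in no affine hyperplane. Being convex, $\mathcal M$ is therefore contained in the closure of its interior. Finally, $\theta=0$ gives $(1,\dots,1)\in\mathcal M$.
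\end{proof}

An invariant probability measure $\mu$ of $Y$ has the density $f^*(y')=\int p_1(y,y')\mu(dy)$, which is lower semicontinuous by Fatou's lemma. So $O=\{f^*>0\}$ is open, $\mu(O)=1$, and the closure of $O$ is the support of $\mu$.

\begin{prop}\label{prop3.1}
Let $S$ be the support of an ergodic invariant probability measure $\mu$ of $Y$. There is $\delta>0$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] $S+\kappa\subset S$ for all $\kappa\in\K$ with $|\kappa|<\delta$.
\item[{\rm(ii)}] If $\kappa_0$ is an interior point of $\K$ with $|\kappa_0|<\delta$ and $y\in\R^n$, then $y+N\kappa_0\in S$ for all large integers $N$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Birkhoff's theorem to a countable base of open sets and use \eqref{e3.1}. This gives $\A(y_0)=S$ for $\mu$-almost every $y_0$. Choose such a point in $O$, and choose $\delta$ so that the ball of radius $\delta$ about $y_0$ lies in $S$. If $\kappa\in\K$ and $|\kappa|<\delta$, then Lemma \ref{lm3.2} and \eqref{e3.1} give
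$$S+\kappa=\A(y_0)+\kappa\subset\A(y_0+\kappa)\subset S.$$

For (ii), take a ball with center $\kappa_0$ and radius $\eta>0$ inside $\K\cap\{|\kappa|<\delta\}$. Applying (i) $N$ times shows that $S$ contains the ball with center $y_0+N\kappa_0$ and radius $N\eta$. This ball contains $y+N\kappa_0$ once $N\eta>|y-y_0|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
(i) Suppose that $\mu\ne\mu'$ are ergodic measures of $Y$, with supports $S$ and $S'$. They are mutually singular, so $\mu(E)=1$ and $\mu'(E)=0$ for some Borel set $E$. The function $P_1(\cdot,E)$ is continuous by \eqref{e3.2}. By invariance it equals $1$ on $S$ and $0$ on $S'$. Hence $S\cap S'=\emptyset$.

On the other hand, Lemma \ref{lm3.3} provides an interior point $\kappa_0$ of $\K$ so small that Proposition \ref{prop3.1} applies to both measures. Then $N\kappa_0\in S\cap S'$ for large $N$, a contradiction. By ergodic decomposition, $Y$ has at most one invariant probability measure. The same argument applies to every subsystem. The restriction of an invariant measure of $X$ to a face is invariant, which gives the last assertion of (i).

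(ii) Let $\mu$ be the invariant probability measure of $Y$, with $O$ and $S$ as above. We use the following theorem of Pich\'or and Rudnicki \cite{PR}. If a Markov semigroup of integral operators on $L^1$ has exactly one invariant density, and this density is positive almost everywhere, then the orbit of every density converges to it in $L^1$. By Lemma \ref{lm3.1} and part (i), this applies on $L^1(O)$. So the law of $Y(t)$ converges to $\mu$ in total variation when $Y(0)$ is uniformly distributed on a ball in $O$. There are arbitrarily small such balls arbitrarily close to any $y\in S$. Hence \eqref{e3.2} gives $\|P_t(y,\cdot)-\mu\|_{\TV}\to0$ for all $y\in S$.

It follows that, under $\mu$, both $(Y(t))_{t\ge0}$ and $(Y(k))_{k\in\mathbb N}$ are ergodic. It also follows that a shift-invariant event of probability one under $\mu$ has probability one from every $y\in S$. Thus, from every $y\in S$, almost surely,
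\begin{equation}\label{e3.4}
\Pi_t\to\mu^*,\qquad\frac1k\sum_{l<k}\delta_{Y(l)}\to\mu,\qquad\frac{Y(t)}t\to0.
\end{equation}
The last limit comes from \eqref{e2.2} and Proposition \ref{prop2.1}.

(iii) Clearly \eqref{e2.4} for all $x$ implies coexistence. Conversely, suppose that the species coexist, and fix $y$. The measures $\frac1t\int_0^tP_u(y,\cdot)du$, $t\ge1$, are tight on $\R^n$, and their limit points are invariant. So $\mu$ exists and they converge to it. Since $O$ is open and $\mu(O)=1$, the process enters $O\subset S$ almost surely. By \eqref{e3.1} it then stays in $S$. Part (ii) and the Markov property give \eqref{e2.4}.
\end{proof}

The next proof is the occupation measure argument of \cite{SBA,Ben}, combined with Theorem \ref{thm2.1}.

\begin{proof}[Proof of Theorem \ref{thm2.2}]
Almost surely, every limit point of $\Pi_t$ has the form $\pi=\sum_Iw_I\mu_I$ and satisfies
$$0\ge p\cdot\lambda(\pi)=\sum_Iw_I\,p\cdot\lambda(I).$$
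The term of the full community vanishes, and $p\cdot\lambda(I)>0$ for every other stationary $I$. Hence $\mu^*$ exists and $\Pi_t\to\mu^*$. In particular $Y$ enters $O$ almost surely, and \eqref{e2.4} follows as in the preceding proof.
\end{proof}

\section{Competitive Exclusion}\label{sec:com}
We first show that every sink attracts nearby solutions. Under degenerate noise, the influence of the rare species on the residents cannot be removed by a Girsanov transformation. We correct it instead at the times when the residents are in a fixed compact set. This is an asymptotic coupling in the spirit of \cite{Hai}. Let $S_I\subset\R^I$ denote the support of $\mu_I$ in logarithmic coordinates.

\begin{prop}\label{prop4.1}
Let $I$ be a sink, let $J$ be its complement, and let $q\in S_I$. There is $\delta>0$ such that $\PP_x(\Omega_I)\ge\frac12$ for all $x\in\R^{n,\circ}_+$ with $|\ln x_I-q|<\delta$ and $|x_J|<\delta$.
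\end{prop}

\begin{proof}
Take $\delta\le1$ and put $\alpha=\min_{j\in J}|\lambda_j(I)|$. Let $\Phi^I$ be the solution map of the subsystem $I$, and let $Q$ be the closed unit ball about $q$. If $I=\emptyset$, all terms that refer to this subsystem are to be omitted.

\emph{Step 1: the coupling.} We construct Brownian motions $B$ and $B'$, one unit time interval at a time, and set
$$Z(t)=\Phi^I_t(q,B),\qquad Y(t)=\Phi_t(\ln x,B'),\qquad X=e^Y,\qquad D_k=|Y_I(k)-Z(k)|.$$
Let $w_k$ and $w_k'$ be the increment paths of $B$ and $B'$ on $[k,k+1]$. Given the past, each will have Wiener law.

Call an integer $k\ge0$ a \emph{coupling time} if $Z(k)\in Q$ and $D_k\le1$. If $k$ is not a coupling time, take $w_k'=w_k$. At a coupling time, choose the pair so that
\begin{equation}\label{e4.1}
\Phi^I_1(Z(k),w_k)=\Phi^I_1(Y_I(k),w_k')
\end{equation}
fails with conditional probability at most $CD_k$. This is possible by \eqref{e3.2}: couple the two endpoints maximally, and then draw each path from its conditional law given its endpoint. Write $\hat Z_k(t)=\Phi^I_t(Y_I(k),w_k')$ for $t\in[0,1]$.

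\emph{Step 2: a good event.} Let $\eps>0$. There is $R\ge1$, independent of $x$ and $\delta$, such that with probability at least $\frac34$ the following hold for all integers $0\le l\le k$:
\begin{itemize}
\item[(a)] $|Z(k)|+\sup_{t\le k+1}|B'(t)|\le\eps k+R$;
\item[(b)] the last integer $k'\le k$ with $Z(k')\in Q$ satisfies $k-k'\le\eps k+R$;
\item[(c)] $\int_l^{k+1}(|X|+|e^Z|)\,dt\le C(k+1-l)+\eps k+R$;
\item[(d)] $\int_0^1|e^{\hat Z_k}|\,dt\le\eps k+R$ if $k$ is a coupling time.
\end{itemize}
Indeed, (a) and (b) follow from \eqref{e3.4} for the subsystem, because $Q$ has positive stationary measure. Property (c) follows from Proposition \ref{prop2.1}(iv). Property (d) follows from Proposition \ref{prop2.1}(i) and Chebyshev's inequality, since $\hat Z_k(0)$ is within distance $2$ of $q$. Here and below, $C$ does not depend on $\eps$, $R$ or $\delta$.

Let $E$ be the event that (a)--(d) hold and that \eqref{e4.1} holds at every coupling time $k$ with $D_k\le\delta^{1/2}e^{-\alpha k/4}$. For small $\delta$,
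$$\PP(E)\ge\tfrac34-C\delta^{1/2}\sum_{k\ge0}e^{-\alpha k/4}\ge\tfrac12.$$

\emph{Step 3: induction.} We claim that if first $\eps$ and then $\delta$ are chosen small, then on $E$, for all $k\ge0$,
\begin{equation}\label{e4.2}
D_k\le\delta^{1/2}e^{-\alpha k/4},\qquad\int_k^{k+1}|X_J|\,dt\le\delta^{3/4}e^{-\alpha k/2}.
\end{equation}
The first inequality holds for $k=0$. Suppose that the first holds up to $k$ and the second up to $k-1$. Put $\Gamma=A_{JI}A_{II}^{-1}$. Eliminating $X_I$ from \eqref{e2.1} gives, for $j\in J$,
$$d(Y_J-\Gamma Y_I)_j=\Big(\lambda_j(I)-\big((A_{JJ}-\Gamma A_{IJ})X_J\big)_j\Big)dt+\big((\sigma_J-\Gamma\sigma_I)\,dB'\big)_j.$$
By the induction hypothesis and (a), we have $\int_0^k|X_J|\le1$ and $|Y_I(k)|\le\eps k+R+1$. Therefore $Y_j(k)\le\ln\delta-\alpha k+C(\eps k+R)$. Applying \eqref{e2.1} on $[k,k+1]$ together with (a) and (c), we obtain
\begin{equation}\label{e4.3}
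\sup_{k\le t\le k+1}|X_J(t)|\le\delta\exp\big(-\alpha k+C(\eps k+R)\big).
\end{equation}
If $C\eps\le\alpha/4$ and $\delta$ is small, this gives the second inequality of \eqref{e4.2} at $k$.

Now let $l\le k$ be the last integer with $Z(l)\in Q$. By the induction hypothesis, $l$ is a coupling time at which \eqref{e4.1} holds. Let $\tilde Z$ be the solution of the subsystem on $[l,k+1]$ that is driven by $B'$ and starts from $Y_I(l)$. It equals $\hat Z_l(\cdot-l)$ on $[l,l+1]$. It equals $Z$ on $[l+1,k+1]$, by \eqref{e4.1} and because $B$ and $B'$ have the same increments there.

The noise cancels in $Y_I-\tilde Z$. Since $|e^a-e^b|\le(e^a+e^b)|a-b|$,
$$\Big|\frac d{dt}(Y_I-\tilde Z)\Big|\le C\big(|X|+|e^{\tilde Z}|\big)|Y_I-\tilde Z|+C|X_J|.$$
Gronwall's inequality and (b)--(d) give
$$D_{k+1}\le e^{C(\eps k+R)}\int_l^{k+1}|X_J|\,dt\le\delta^{3/4}\exp\Big(-\frac{\alpha k}2+C(\eps k+R)\Big).$$
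If $C\eps\le\alpha/4$ and $\delta$ is small, this is the first inequality of \eqref{e4.2} at $k+1$. The claim is proved.

\emph{Step 4: conclusion.} On $E$ we have $D_k\to0$ and, by \eqref{e4.3}, $X_J(k)\to0$. By \eqref{e3.4} for $Z$, it follows that $\frac1k\sum_{l<k}\delta_{X(l)}\to\mu_I$ almost surely on $E$.

Let $f$ be bounded and continuous, and put $g(x)=\E_x\int_0^1f(X(t))dt$. Then $g$ is bounded and continuous, and $\mu_I(g)=\mu_I(f)$. The variables $\int_l^{l+1}f(X(t))dt-g(X(l))$ are bounded martingale differences, so their averages tend to zero. Hence $\Pi_t(f)\to\mu_I(f)$ almost surely on $E$. Letting $f$ run through a countable convergence-determining family completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.3}]
(i) The second assertion follows from Proposition \ref{prop4.1}. For the first, suppose that $Y$ has an invariant probability measure, with support $S$. Let $I$ be a sink with complement $J$, let $q\in S_I$, and choose $y$ such that $\Omega_I$ has positive probability from $e^y$. On $\Omega_I$, all coordinates of $Y_J(t)$ tend to $-\infty$, while $Y_I(t)$ visits every neighborhood of $q$ at arbitrarily large times. So there are points $y^{(l)}\in\A(y)$ with $y^{(l)}_I\to q$ and $e^{y^{(l)}_J}\to0$.

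Choose an interior point $\kappa_0$ of $\K$ so small that Proposition \ref{prop3.1} applies both to $S$ with $\kappa_0$ and to $S_I$ with $(\kappa_0)_I$. Note that $(\kappa_0)_I$ is one of the translations of the subsystem $I$. Take $N$ with $y+N\kappa_0\in S$. Using Lemma \ref{lm3.2} $N$ times, and then \eqref{e3.1}, we get
\begin{equation}\label{e4.4}
\A(y)+N\kappa_0\subset\A(y+N\kappa_0)\subset S.
\end{equation}
Moreover $q'=q+N(\kappa_0)_I\in S_I$. By Proposition \ref{prop4.1} at $q'$, the event $\Omega_I$ has probability at least $\frac12$ from the point $y^{(l)}+N\kappa_0\in S$ when $l$ is large. This contradicts Theorem \ref{thm2.1}(ii).

(ii) For each sink $I$, Proposition \ref{prop4.1} gives a relatively open set $U_I\subset\R^n_+$ with $\mu_I(U_I)>0$ and $\PP_x(\Omega_I)\ge\frac12$ on $U_I\cap\R^{n,\circ}_+$. The event $\Omega_I$ is shift invariant. By martingale convergence, $\PP_{X(t)}(\Omega_I)\to0$ almost surely outside $\Omega_I$, so there the process eventually leaves $U_I$ for good.

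Consider the event that no $\Omega_I$ occurs. Almost surely on this event, a limit point $\pi$ of $\Pi_t$ satisfies $\pi(U_I)=0$ for every sink $I$. By (i) and Theorem \ref{thm2.1}, $\pi$ is then a convex combination of measures $\mu_I$ with $I$ proper and not a sink. Thus $p\cdot\lambda(\pi)>0$. By Proposition \ref{prop2.1}(ii), the event has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.4}]
Suppose that $A_{II}$ is positive definite and $x^I_i>0$ for all $i\in I$. For a stationary $I'\subsetneq I$, we have $x^{I'}\cdot\lambda(I')=0$, and $\lambda(I')$ agrees with $A(x^I-x^{I'})$ on $I$. Hence
$$x^I\cdot\lambda(I')=(x^I-x^{I'})\cdot A(x^I-x^{I'})>0.$$
These weights go back to Volterra and are also used in \cite{RO}. By Theorem \ref{thm2.2}, the species of the subsystem $I$ coexist, so $I$ is stationary. In particular (iii) implies (i). By Theorem \ref{thm2.1}, (i) implies (ii).

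Assume (ii). MacArthur's function $2r\cdot x-x\cdot Ax$ attains its maximum on $\R^n_+$, say on the face of $I$. The first-order conditions show that the maximizer is $x^I$ and that $\lambda(I)\le0$. The second-order conditions show that $A_{II}$ is positive semidefinite, and hence positive definite by Assumption \ref{asp}(b). So $I$ is stationary. If $I$ were proper, it would be a sink by noncriticality, contradicting Theorem \ref{thm2.3}. Thus $I$ is the full community, and (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.5}]
The list of stationary communities follows from Theorems \ref{thm2.2} and \ref{thm2.3}, applied to the subsystems with one and two species.

Suppose that the system is not cyclic. We look for $p\in\R^{3,\circ}_+$ with $p\cdot\lambda(I)>0$ for every proper stationary $I$ that is not a sink. The only such $I$ that restrict $p$ are singletons $\{i\}$ with $\lambda_j(i)>0>\lambda_k(i)$. Each of these requires $p_j/p_k$ to be large, and we record it by an arrow from $j$ to $k$. Each pair of species carries at most one arrow, and the arrows form a cycle only in the cyclic case. So some permutation of $(N^2,N,1)$ works for large $N$. Theorems \ref{thm2.2} and \ref{thm2.3} now give (ii) and the first case of (i).

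In the cyclic case, no pair is stationary and there is no sink. We have
$$p\cdot\lambda(\{i\})=p_{i+1}\lambda_{i+1}(i)-p_{i-1}|\lambda_{i-1}(i)|.$$
The three ratios $p_{i+1}/p_{i-1}$ can be any positive numbers with product one. So all three expressions can be made positive if $\Delta>0$, which completes the proof of (i). If $\Delta<0$, we can choose $p$ with $p\cdot\lambda(\{i\})\le-2$ for all $i$. We fix such a $p$ and prove (iii).

\emph{Step 1: an average Lyapunov function.} Let $\rho=x_1+x_2+x_3$ and $\varphi=\ln(\rho+\rho^{-1})>0$ on $D=\R^3_+\setminus\{0\}$. The function $\varphi$ is Lipschitz in $y=\ln x$. The function $\LL\varphi$ is continuous on $D$, is $O(1+\rho)$, and tends to $-\infty$ as $\rho\to\infty$. As $\rho\to0$, Jensen's inequality gives
$$\LL\varphi=-\sum_i\frac{x_i}\rho b_i+\frac12\Big|\sum_i\frac{x_i}\rho\sigma_i\Big|^2+o(1)\le-\min_ir_i+o(1).$$
Also $\mu_{\{i\}}(\LL\varphi)=0$, by the argument for Proposition \ref{prop2.1}(iii).

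Put $W=p\cdot\ln x+\beta\varphi$. Then $\LL W=p\cdot(r-Ax)+\beta\LL\varphi$ extends continuously to $D$ and is bounded above. Take $\beta$ so large that $\LL W\le-1$ outside a compact subset of $D$. Then take $N\ge1$ so large that the bounded function $G=\max(\LL W,-N)$ satisfies $\mu_{\{i\}}(G)\le-1$ for all $i$. For a positive solution and $u\le t$,
\begin{equation}\label{e4.5}
W(X(t))\le W(X(u))+\int_u^tG(X)+M(t)-M(u),
\end{equation}
where $M$ is a martingale with $d\langle M\rangle\le C\,dt$.

\emph{Step 2: the boundary attracts.} We claim that for some $T,L>0$,
\begin{equation}\label{e4.6}
\E_x\int_0^TG(X(t))dt\le-T/2\qquad\text{whenever }W(x)\le-L.
\end{equation}
Otherwise there are points $x_l$ with $W(x_l)\le-l^2$ such that $\pi_l=\frac1l\int_0^l\PP_{x_l}\{X(t)\in\cdot\}dt$ satisfies $\pi_l(G)>-\frac12$. Along a subsequence, $\pi_l$ converges vaguely on $D$ to a finite measure $\pi$.

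For $0\le f\in C_c(D)$ and $t>0$, the function $f_t(x)=\E_xf(X(t))$ is continuous and nonnegative. So $\pi(f_t)\le\liminf_l\pi_l(f_t)=\pi(f)$. The process preserves total mass on $D$, and hence $\pi$ is invariant. By \eqref{e4.5}, the $\pi_l$-mass of each compact subset of $\R^{3,\circ}_+$ tends to zero. Thus $\pi$ is a nonnegative combination of the $\mu_{\{i\}}$. The positive part of $G+1$ has compact support in $D$, so $\limsup_l\pi_l(G+1)\le\pi(G+1)\le0$. This contradiction proves \eqref{e4.6}.

Let $\xi_k=\int_{kT}^{(k+1)T}G(X)+M((k+1)T)-M(kT)$. These variables have bounded conditional second moments. By Doob's inequality there is $R$, independent of $x$, such that with probability at least $\frac12$,
$$\sum_{l<k}\big(\xi_l-\E[\xi_l\mid\mathcal F_{lT}]\big)\le R+kT/4\qquad\text{for all }k.$$
If $W(x)\le-L-R$, then on this event \eqref{e4.5}, \eqref{e4.6} and induction give $W(X(kT))\le-L-kT/4$ for all $k$.

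\emph{Step 3: conclusion.} Suppose that $Y$ has an invariant probability measure, with support $S$. Regard $W$ as a Lipschitz function of $y$. By Step 2, it is unbounded below on some set $\A(y)$. By \eqref{e4.4}, it is then unbounded below on $S$. Using Step 2 again, $W(X(kT))\to-\infty$ with positive probability from some point of $S$. This contradicts Theorem \ref{thm2.1}(ii).

So every limit point of $\Pi_t$ is a convex combination of $\delta_0$ and the $\mu_{\{i\}}$. Let $w_0$ be the weight of $\delta_0$. Since $\varphi>0$, It\^o's formula gives $\liminf_t\Pi_t(\LL\varphi)\ge0$ almost surely. On the other hand, $\LL\varphi$ is bounded above, and it is upper semicontinuous on $\R^3_+$ if we give it the value $-\min_ir_i$ at $0$. Hence $0\le-w_0\min_ir_i$, that is, $w_0=0$. Now \eqref{e2.2} gives $\limsup_tp\cdot Y(t)/t\le-2$, which proves (iii).
\end{proof}

\section{Models with Telegraph or Colored Noise}\label{sec:tel}
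The set $\K$ depends only on the responses of the species, not on $r$ or $A$. For this reason uniqueness extends to two other standard descriptions of the environment. The first is the regime-switching model
\begin{equation}\label{e5.1}
dY(t)=\big(r(\xi(t))-A(\xi(t))e^{Y(t)}\big)dt+\sigma\,dB(t),
\end{equation}
where $\xi$ is an irreducible Markov chain on a finite set $\mathcal E$, independent of $B$; see \cite{ZY}. The second is the model with temporally correlated noise
\begin{equation}\label{e5.2}
dY(t)=\big(r-Ae^{Y(t)}+\sigma\xi(t)\big)dt,\qquad d\xi(t)=-\Lambda\xi(t)dt+dB(t),
\end{equation}
where $\xi$ takes values in $\mathcal E=\R^m$ and $\Lambda$ is an $m\times m$ matrix. This diffusion is degenerate for every $\sigma$.

\begin{thm}\label{thm5.1}
Suppose that $\sigma$ satisfies Assumption {\rm\ref{asp}(c)}. Suppose also that each interaction matrix in \eqref{e5.1} or \eqref{e5.2} is invertible and satisfies Assumption {\rm\ref{asp}(a)}. Then $(Y,\xi)$ has at most one invariant probability measure on $\R^n\times\mathcal E$.
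\end{thm}

\begin{proof}
Let $\A(y,e)$ be the closure of the set of states that can be reached from $(y,e)$. We check three properties:
\begin{itemize}
\item[(1)] the process is strong Feller;
\item[(2)] every invariant probability measure charges the interior of its support;
\item[(3)] $\A(y,e)+(\kappa,0)\subset\A(y+\kappa,e)$ for $\kappa\in\K$.
\end{itemize}

Consider \eqref{e5.1}. Given the path of $\xi$, the transition kernel of $Y$ is a composition of kernels with smooth densities, by Lemma \ref{lm3.1}. So (1) follows by dominated convergence. Restricting to the event that $\xi$ does not jump before time $1$ bounds an invariant measure from below by a nonzero measure with a lower semicontinuous density. This gives (2). For (3), apply the construction of Lemma \ref{lm3.2} on each interval on which $\xi$ is constant.

Consider \eqref{e5.2}. The brackets of the fields $\partial/\partial\xi_l$ with the drift are the columns of $\sigma$, modulo constant fields in the $\xi$-directions. The further brackets are those of Lemma \ref{lm3.1}. So there is a smooth transition density, which gives (1) and (2). The controls are all continuous paths $\xi$ starting at $e$, and $Y(t)=\Phi_t(y,\int_0^\cdot\xi)$. The construction of Lemma \ref{lm3.2} adds $v\theta_N'$ to $\xi$, which changes neither $\xi(0)$ nor $\xi(T)$. This gives (3).

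By (2) and (3), the proof of Proposition \ref{prop3.1} shows that the support $S$ of an ergodic measure satisfies $S+(\kappa,0)\subset S$ for all small $\kappa\in\K$. Fix $e\in\mathcal E$. The environment can be steered to $e$ from any state, so $S$ contains a point $(y_0,e)$. Hence $S$ contains $(N\kappa_0,e)$ for any small interior point $\kappa_0$ of $\K$ and all large $N$. Any two such supports therefore meet. By (1), distinct ergodic measures have disjoint supports, and uniqueness follows.
\end{proof}

\section{Discussion}\label{sec:dis}
For Lotka--Volterra communities, one environmental factor to which the species respond differently is enough to select at most one stationary regime for each set of species. The long-run statistics are then described by finitely many measures whose means solve linear equations. This finiteness is the starting point of the classification program of \cite{HN,HNS}, where it is a consequence of nondegeneracy. Example \ref{ex3} shows that the rank of the noise can still decide which sinks are reachable from a given state.

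Some questions are not settled here. First, suppose that $\mu^*$ exists. We have shown that it attracts every solution that starts in its support, and that there is no sink. We have shown that it attracts all positive solutions under the condition of Theorem \ref{thm2.2}, for the systems in Theorem \ref{thm2.4}, and for those in Theorem \ref{thm2.5} apart from the borderline case $\Delta=0$. We have not proved this in general. What remains to be excluded is that a solution drifts to the boundary without ever entering the support.

Second, Assumption \ref{asp}(c) cannot be dropped for all matrices, by Example \ref{ex1}. It is not needed for food chains, however, where noise in a single species can suffice \cite{BBN}. It would be interesting to know whether any nonzero $\sigma$ gives uniqueness for almost every $(r,A)$.

Finally, Lemma \ref{lm3.2} uses the fact that the growth rates are affine in the densities. It does not apply to general Kolmogorov systems, or to It\^o noise in the interaction coefficients as in \cite{NY}. Degenerate versions of those models will need a different argument.

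\end{document}
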